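\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\UH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}

\title{Linear operators preserving Hurwitz stability of real polynomials and their applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ding and Zhu gave sufficient conditions for certain first-order differential
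recurrences to preserve Hurwitz stability. We give a necessary and sufficient
condition that applies to every real linear operator.

An operator preserves Hurwitz stability of real polynomials of degree at most
$n$ if and only if it does so on the polynomials $x^j(x^2+a)^k$ and
$x^j(x+b)(x^2+a)^k$ of degree at most $n$, where $a,b>0$. For polynomials with
only nonpositive zeros the corresponding test polynomials are $x^j(x+a)^k$.
This characterizes the real operators preserving zeros in a half-line or an
interval. We show that neither family of test polynomials can be reduced.

For first-order differential operators we obtain explicit criteria. In degree
$n\ge4$, but not in degree $3$, they are the same for real and for complex
polynomials. This yields exact conditions for the whole seven-parameter
recurrence of Ding and Zhu.

Finally, we prove in all degrees Kudra's conjecture on Hadamard products of
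stable polynomials, previously known up to degree five, and we verify a
conjecture of Ding and Zhu on peak polynomials.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

The zeros of a generating polynomial govern many properties of its
coefficients, such as positivity, log-concavity and $\gamma$-positivity. For
polynomials defined by a recurrence, the usual way to locate the zeros is to
show that the linear operator behind the recurrence keeps them in a given
region. The study of such operators goes back to P\'olya and Schur
\cite{PS14}. Borcea and Br\"and\'en \cite{BB09a,BB09b} classified them for
complex polynomials with zeros in a closed circular domain and for real-rooted
polynomials. Br\"and\'en and Chasse \cite{BC17} did so for complex polynomials
with zeros in a strip.

Two classes that are common in combinatorics are not covered by these theorems.
The first consists of the polynomials with only nonpositive zeros. Leake
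\cite{Lea} characterized the operators that preserve zeros in a half-line or an
interval and also preserve real-rootedness, and recorded the general problem as
open. The second consists of the \emph{real} Hurwitz stable polynomials. The
theorem of Borcea and Br\"and\'en for complex polynomials gives a sufficient
condition here, but not a necessary one. Even for diagonal operators the exact
condition has only been conjectured, by Kudra \cite{Kud26}, who proved it up to
degree five.

Ding and Zhu \cite{DZ21} studied the recurrence
\begin{equation}\label{rec}
T_{n+1}(x)=(\alpha x^2+\beta x+\gamma)T_n(x)
+(\mu x^3+\nu x^2+\varphi x+\psi)D_xT_n(x),
\end{equation}
whose real parameters may depend on $n$. Its solutions include Eulerian,
alternating runs and alternating descents polynomials. They gave sufficient
conditions for real-rootedness, and sufficient conditions for Hurwitz stability
in two subfamilies: the case $\nu=\psi=0$ \cite[Theorem 2.15]{DZ21} and a
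symmetric case \cite[Theorem 4.6]{DZ21}. The purpose of this paper is to find
conditions that are necessary and sufficient, for \eqref{rec} and for arbitrary
linear operators.

In Section 2, we characterize all real linear operators that preserve either of
the two classes above (see Theorem \ref{thm:main} and Corollaries
\ref{cor:HS} and \ref{cor:interval}). It suffices to examine explicit test
polynomials that depend on at most two real parameters, whatever the degree. No
assumption on the rank, the signs or the form of the operator is needed. We
then prove that every test polynomial is necessary (see Theorem \ref{thm:min}).

In Section 3, we treat the operators $P(x)I+Q(x)D_x$. In degree at least four,
such an operator preserves Hurwitz stability exactly when one polynomial is
stable and one inequality holds on the imaginary axis (see Theorem
\ref{thm:first}). Degrees two and three behave differently (see Proposition
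\ref{prop:low}). For \eqref{rec} this gives explicit inequalities in all seven
parameters, which contain both Hurwitz criteria quoted above (see Corollaries
\ref{cor:seven} and \ref{cor:sym}).

In Section 4, we prove Kudra's conjecture and reduce its condition to the
stability of two polynomials (see Theorem \ref{thm:had}). In Section 5, we apply
the test to an operator that treats even and odd powers differently, and obtain
the conjecture of \cite[Section 5.5]{DZ21} on peak polynomials (see Proposition
\ref{prop:peak}).

Throughout, $\R_n[x]$ and $\C_n[x]$ are the spaces of real and complex
polynomials of degree at most $n$. We write $I$ for the identity operator,
$D_x=d/dx$, and $\UH=\{z\in\C:\Im z>0\}$.

\section{Stability of real polynomials}

\subsection{Definitions of stability}

For $\Omega\subseteq\C$, a polynomial is \emph{$\Omega$-stable} if it is
identically zero or has no zero in $\Omega$. It is \emph{Hurwitz stable} if
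this holds for the open right half-plane. An operator \emph{preserves Hurwitz
stability} on a space of polynomials if it sends each Hurwitz stable member of
that space to a Hurwitz stable polynomial. The nonzero coefficients of a real
Hurwitz stable polynomial all have the same sign. We shall often use that a
polynomial $c_0+c_1x+c_2x^2+c_3x^3$ with nonnegative coefficients is Hurwitz
stable if and only if $c_1c_2\ge c_0c_3$.

Define
\begin{align*}
\cH_n&=\{f\in\R_n[x]: f\text{ is Hurwitz stable with nonnegative coefficients}\},\\
\cN_n&=\{f\in\R_n[x]: f\text{ is real-rooted with nonnegative coefficients}\},
\end{align*}
both including $0$. These are closed cones, in general not convex. The interior
$\cH_n^\circ$ (resp., $\cN_n^\circ$) consists of the polynomials of degree $n$
with positive leading coefficient and all zeros in the open left half-plane
(resp., with $n$ distinct negative zeros). Moving the zeros shows that each
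interior is connected and dense in its cone. In this section $\cK$ stands for
either cone. The set $\{f\in\cK:f(1)=1\}$ is compact.

We need the following classical theorem; see \cite[Section 6.3]{RS02} and
\cite{GW96}.

\begin{thm}[Hermite--Biehler Theorem]\label{thm:HB}
For nonzero $A,B\in\R[u]$ with nonnegative coefficients, the following are
equivalent:
\begin{itemize}
\item[\rm(i)] $A(x^2)+xB(x^2)$ is Hurwitz stable;
\item[\rm(ii)] $A+iB$ has no zero in $\UH$;
\item[\rm(iii)] $A$ has no zero in $\UH$, and $\Im(B/A)\le0$ on $\UH$;
\item[\rm(iv)] $A$ and $B$ are real-rooted, and
$B/A=c_0+\sum_{l\ge1} c_l/(u+a_l)$ with all $a_l,c_l\ge0$.
\end{itemize}
\end{thm}

We write $B\ll A$ when these conditions hold. This relation is unaffected by
multiplying $A$, $B$ or $u$ by positive constants. Note also that, for $A$ with
nonnegative coefficients, $A(x^2)$ is Hurwitz stable if and only if $A$ is
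real-rooted.

\subsection{Test polynomials}

\begin{definition}
The \emph{test polynomials} of $\cH_n$ are
\begin{equation}\label{testH}
x^j(x+b)^e(x^2+a)^k,\qquad a,b>0,\quad e\in\{0,1\},\quad j+e+2k\le n,
\end{equation}
and those of $\cN_n$ are
\begin{equation}\label{testN}
x^j(x+a)^k,\qquad a>0,\quad j+k\le n.
\end{equation}
Here $j$ and $k$ are nonnegative integers.
\end{definition}

Both families have appeared before. For $a=b=1$, the polynomials \eqref{testH}
are those of Kudra's conjecture \cite{Kud26}. The polynomials \eqref{testN} are
the generating functions of the extremal distributions in Hoeffding's theorem
on sums of Bernoulli variables with a given mean \cite{Hoe56}. The next two
lemmas use the perturbation argument that Debus, Riener and Schabert
\cite{DRS24} applied to extreme points of linear slices of stable polynomials.

\begin{lem}\label{lem:flat}
Suppose that $f\in\cK$ is not a multiple of a test polynomial. Then $f$ lies in
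a three-dimensional subspace $V\subseteq\R_n[x]$ such that every element of $V$
close enough to $f$ belongs to $\cK$.
\end{lem}

\begin{proof}
If $\cK=\cN_n$, then $f=(x+a)(x+a')g$ with $0<a<a'$, and we take
$V=g\,\R_2[x]$.

Let $\cK=\cH_n$. If $f$ has at least two zeros in the open left half-plane,
counted with multiplicity, then $f=qg$ for a quadratic $q$ with positive
coefficients. Again take $V=g\,\R_2[x]$. Otherwise $f=(x^2+a)(x^2+a')g$ with
$0<a<a'$, and we take $V=g\,\mathrm{span}(1,x^2,x^4)$.
\end{proof}

\begin{lem}\label{lem:slice}
Let $\lambda$ be a linear functional on $\R_n[x]$. Every element of
$\cK\cap\ker\lambda$ is a nonnegative combination of test polynomials lying in
$\ker\lambda$.
\end{lem}

\begin{proof}
The set $Z=\{f\in\cK:f(1)=1,\ \lambda(f)=0\}$ is compact. So each of its points
is a convex combination of extreme points of its convex hull, and these lie in
$Z$. Suppose that such an extreme point $f$ is not a multiple of a test
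polynomial, and take $V$ from Lemma \ref{lem:flat}. There is a nonzero $h\in V$
with $h(1)=\lambda(h)=0$. Then $f\pm\varepsilon h\in Z$ for small
$\varepsilon$, a contradiction.
\end{proof}

\begin{lem}\label{lem:sign}
Let $x_0\in\Omega\cap\R$, and let $T:\R_n[x]\to\R[x]$ be a linear operator that
sends the test polynomials of $\cK$ to $\Omega$-stable polynomials. If
$\lambda(f):=(Tf)(x_0)$ takes both signs on $\cK$, then $Tf=\lambda(f)P_0$ for
all $f\in\R_n[x]$, where $P_0$ is a fixed $\Omega$-stable polynomial.
\end{lem}

\begin{proof}
If $f$ is a test polynomial and $\lambda(f)=0$, then $Tf$ is $\Omega$-stable
and vanishes at $x_0$, so $Tf=0$. By Lemma \ref{lem:slice}, $T$ vanishes on
$\cK\cap\ker\lambda$. The interior of $\cK$ is dense and connected, so it meets
$\ker\lambda$. Hence $\cK\cap\ker\lambda$ spans $\ker\lambda$, and $T$ vanishes
on $\ker\lambda$. Take $P_0=Tx^i/\lambda(x^i)$ for any $i$ with
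$\lambda(x^i)\ne0$.
\end{proof}

\subsection{The characterization}

The main result of the paper is the following. It is modelled on the Edge
Theorem of Bartlett, Hollot and Huang \cite{BHH88}, by which the stability of a
polytope of polynomials is decided on its edges. The cones $\cH_n$ and $\cN_n$
are not polyhedral, and the test polynomials take the place of the edges.

\begin{thm}\label{thm:main}
Let $\Omega\subseteq\C$ be a connected open set that meets $\R$, let $\cK$ be
$\cH_n$ or $\cN_n$, and let $T:\R_n[x]\to\R[x]$ be a linear operator. Then $Tf$
is $\Omega$-stable for all $f\in\cK$ if and only if $Tf$ is $\Omega$-stable for
every test polynomial $f$ of $\cK$.
\end{thm}

\begin{proof}
Only sufficiency needs proof. We treat $\cK=\cN_n$ and $\cK=\cH_2$ first, and
deduce the remaining cases in Step 3.

Fix $x_0\in\Omega\cap\R$ and put $\lambda(f)=(Tf)(x_0)$. By Lemma
\ref{lem:sign} we may assume, after replacing $T$ by $-T$ if necessary, that
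$\lambda\ge0$ on $\cK$. Let $S=\{i:\lambda(x^i)>0\}$. Monomials are test
polynomials, so $Tx^i=0$ for $i\notin S$. Consequently $Tf=0$ whenever
$f\in\cK$ and $\lambda(f)=0$. It remains to show that the set
\[
\mathcal Z=\{z\in\Omega:(Tf)(z)=0\text{ for some }f\in\cK
\text{ with }\lambda(f)=1\}
\]
is empty. As $x_0\notin\mathcal Z$ and $\Omega$ is connected, it is enough to
prove that $\mathcal Z$ is open and closed in $\Omega$.

\medskip\noindent\emph{Step 1: $\mathcal Z$ is open.}
Let $z\in\mathcal Z$ and
\[
Z=\{f\in\cK:\lambda(f)=1,\ (Tf)(z)=0\}.
\]
This is a nonempty closed set of polynomials with nonnegative coefficients. So
$f(1)$ attains its minimum on $Z$, and the minimizers form a compact set.
Choose a minimizer $f$ whose coefficient vector has the largest Euclidean norm.
Then $f$ is not the midpoint of two distinct points of $Z$.

The polynomial $Tf$ is nonzero and vanishes at $z$, so $f$ is not a multiple of
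a test polynomial. Take $V$ from Lemma \ref{lem:flat} and put
$V_0=V\cap\ker\lambda$. Since $\lambda(f)=1$, we have $\dim V_0=2$. For
$\zeta\in\C$ consider the $\R$-linear map
\[
L_\zeta:V_0\to\C,\qquad L_\zeta h=(Th)(\zeta).
\]
If $L_zh=0$, then $f\pm\varepsilon h\in Z$ for small $\varepsilon$, which
forces $h=0$. Thus $L_z$ is invertible, and so is $L_\zeta$ for $\zeta$ near
$z$. Put
\[
h_\zeta=-L_\zeta^{-1}\big((Tf)(\zeta)\big).
\]
Then $h_\zeta\to0$ as $\zeta\to z$. For $\zeta$ near $z$ we therefore have
$f+h_\zeta\in\cK$, $\lambda(f+h_\zeta)=1$ and $T(f+h_\zeta)(\zeta)=0$. Hence
$\zeta\in\mathcal Z$.

\medskip\noindent\emph{Step 2: $\mathcal Z$ is closed in $\Omega$.}
Let $z_m\to z\in\Omega$, and let $f_m=\sum_l c_{m,l}x^l\in\cK$ satisfy
$\lambda(f_m)=1$ and $(Tf_m)(z_m)=0$. For $l\in S$ we have
$0\le c_{m,l}\le1/\lambda(x^l)$. Passing to a subsequence, assume that
$c_{m,l}\to c_l$ for all $l\in S$, and put $g=\sum_{l\in S}c_lx^l$. Then
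$Tf_m\to Tg$, so
\begin{equation}\label{limit}
(Tg)(x_0)=1,\qquad (Tg)(z)=0.
\end{equation}
If $(f_m)$ is bounded, a limit point of it shows that $z\in\mathcal Z$.
Otherwise we may assume that $c_{m,i}\to\infty$ for some $i\notin S$. We show
that this is impossible.

If $\cK=\cH_2$, then $g$ has at most two terms. So it is a multiple of a test
polynomial, contrary to \eqref{limit}.

If $\cK=\cN_n$, the coefficients of $f_m$ are log-concave without internal
zeros, by Newton's inequalities. For $i<l<l'$ this gives
\[
c_{m,l}^{\,l'-i}\ge c_{m,i}^{\,l'-l}\,c_{m,l'}^{\,l-i}.
\]
If $l,l'\in S$, it follows that $c_{l'}=0$. The same argument applies to the
left of $i$. Hence $c_l$ can be nonzero only at the nearest element of $S$ on
each side of $i$. So either $g$ is a multiple of a monomial, or
$g=c_px^p+c_qx^q$ with $c_p,c_q>0$, $p<q$, and no element of $S$ strictly
between $p$ and $q$. In the second case
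\[
Tg=c_q\,T\big[x^p(x+a)^{q-p}\big],\qquad a=(c_p/c_q)^{1/(q-p)},
\]
because $T$ annihilates the intermediate monomials. In both cases $Tg$ is
$\Omega$-stable, contrary to \eqref{limit}. The theorem is now proved for
$\cN_n$ and $\cH_2$.

\medskip\noindent\emph{Step 3: the cone $\cH_n$.}
Let $0\ne f\in\cH_n$. We use induction on the number $d(f)$ of zeros of $f$ in
the open left half-plane, counted with multiplicity.

If $d(f)\le1$, then $f=x^\delta(x+b)^eq(x^2)$ with $\delta,e\in\{0,1\}$, $b>0$
and $q\in\cN_m$, where $m=\deg q$. The map $p\mapsto x^\delta(x+b)^ep(x^2)$
sends test polynomials of $\cN_m$ to test polynomials of $\cH_n$. Apply the
theorem for $\cN_m$ to the operator $p\mapsto T[x^\delta(x+b)^ep(x^2)]$. It
shows that $Tf$ is $\Omega$-stable.

If $d(f)\ge2$, write $f=qg$, where $q$ is a quadratic with positive
coefficients. Every test polynomial $p$ of $\cH_2$ has $d(p)\le1$, so
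$d(pg)<d(f)$. By induction, $T(pg)$ is $\Omega$-stable for all such $p$. Apply
the theorem for $\cH_2$ to the operator $p\mapsto T(pg)$. It shows that
$Tf=T(qg)$ is $\Omega$-stable.
\end{proof}

Taking $\Omega$ to be the open right half-plane gives the following criterion.

\begin{coro}\label{cor:HS}
A linear operator $T:\R_n[x]\to\R[x]$ preserves Hurwitz stability if and only
if the image of each polynomial \eqref{testH} is Hurwitz stable.
\end{coro}

\begin{coro}\label{cor:interval}
Let $T:\R_n[x]\to\R[x]$ be a linear operator, and let $J\subset\R$ be a closed
half-line or a compact interval. Call a polynomial $J$-rooted if it is zero or
all its zeros lie in $J$.
\begin{itemize}
\item[\rm(i)] $T$ sends all $(-\infty,0]$-rooted polynomials to $J$-rooted
polynomials if and only if it does so for the polynomials \eqref{testN}.
\item[\rm(ii)] For $c<d$, $T$ sends all $[c,d]$-rooted polynomials of degree
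$n$ to $J$-rooted polynomials if and only if it does so for
$(x-c)^j(x-t)^k(x-d)^{n-j-k}$, where $c<t<d$ and $j+k\le n$.
\end{itemize}
\end{coro}

\begin{proof}
For (i), take $\Omega=\C\setminus J$ in Theorem \ref{thm:main}. For (ii), let
$\Phi p=(x-d)^np\big(\frac{x-c}{x-d}\big)$. This linear map sends
$\cN_n\setminus\{0\}$ onto the $[c,d]$-rooted polynomials of degree $n$ with
positive leading coefficient. It sends \eqref{testN} to positive multiples of
the listed polynomials. Now apply (i) to $T\Phi$.
\end{proof}

\begin{rem}
Imposing these conditions for every $n$ characterizes the corresponding
operators on $\R[x]$. Unlike the result of \cite{Lea}, Corollary
\ref{cor:interval} does not assume that $T$ preserves real-rootedness, and that
assumption does exclude some operators. For example,
$a_0+a_1x+a_2x^2\mapsto a_0+(a_0+a_1)x+a_2x^2$ maps $\cN_2$ into itself, but it
sends $(x-1)^2$ to $x^2-x+1$.
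\end{rem}

\subsection{Minimality of the test polynomials}

For complex polynomials the powers $(x+y)^n$ are enough, so one may ask whether
\eqref{testH} and \eqref{testN} can be shortened. They cannot.

\begin{thm}\label{thm:min}
Let $\mathcal E\subseteq\cK$ be a closed cone that omits a test polynomial
$f_0$ of $\cK$.
\begin{itemize}
\item[\rm(i)] If $\cK=\cH_n$, there is a linear $T:\R_n[x]\to\R_3[x]$ such that
$T\mathcal E\subseteq\cH_3$ and $Tf_0$ is not Hurwitz stable.
\item[\rm(ii)] If $\cK=\cN_n$, there is a linear $T:\R_n[x]\to\R_2[x]$ such that
$T\mathcal E\subseteq\cN_2$ and $Tf_0$ is not real-rooted.
\end{itemize}
\end{thm}

The proof rests on a converse of Lemma \ref{lem:slice}.

\begin{lem}\label{lem:extreme}
For each test polynomial $f_0$ of $\cK$ there is a linear functional $M$ on
$\R_n[x]$ with $M(f_0)=0$ and the following property. If $f_0=\sum_r g_r$ is a
finite sum of nonzero elements of $\cK\cap\ker M$, then every $g_r$ is a
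multiple of $f_0$.
\end{lem}

\begin{proof}
After rescaling $x$ we may assume that $a=1$. The coefficients of the $g_r$ are
nonnegative, so each $g_r$ involves only monomials that occur in $f_0$. It is
therefore enough to define $M$ on the span of those monomials.

For $p=\sum_ip_iu^i\in\R_k[u]$ put $m_s(p)=\sum_i(2i-k)^sp_i$ for $s=0,1,2$.
Every $p\in\cN_k$ has the form $c\prod_{l=1}^k\frac12\big((1-t_l)+(1+t_l)u\big)$
with $c\ge0$ and $t_l\in[-1,1]$, and then
\[
m_0(p)=c,\qquad m_1(p)=c\sum_l t_l,\qquad
m_2(p)=c\Big[\Big(\sum_l t_l\Big)^2+k-\sum_l t_l^2\Big].
\]
Thus $m_1(p)=0$ implies $m_2(p)\le k\,m_0(p)$, with equality exactly when $p$
is a multiple of $(1+u)^k$. By linearity we obtain:
\begin{itemize}
\item[$(*)$] if $(1+u)^k=\sum_rp_r$ with $p_r\in\cN_k$ and $m_1(p_r)=0$, then
every $p_r$ is a multiple of $(1+u)^k$.
\end{itemize}
This settles $f_0=x^j(x+1)^k$ in $\cN_n$, with $M(x^jp(x))=m_1(p)$. It also
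settles $f_0=x^j(x^2+1)^k$ in $\cH_n$, with $M(x^jp(x^2))=m_1(p)$.

Now let $f_0=x^j(x+b)(x^2+1)^k$. For $g=x^j[b\,p(x^2)+xq(x^2)]$ with
$p,q\in\R_k[u]$, define
\[
\sigma=m_0(p)+m_0(q),\quad \tau=m_0(p)-m_0(q),\quad
\rho=m_1(p)+m_1(q),\quad \eta=m_1(p)-m_1(q),
\]
and set $M=\rho-\tau$. Since $m_1(p)=2p'(1)-kp(1)$, we have
\[
\eta\sigma-\rho\tau=4\Delta,\qquad\text{where }\Delta=p'(1)q(1)-p(1)q'(1).
\]
If $g\in\cH_n$, then Theorem \ref{thm:HB}(iv) gives $p,q\in\cN_k$ and
$\Delta\ge0$, with equality only if $p$ and $q$ are linearly dependent.

Each $g_r$ therefore satisfies $\sigma>0$ and $\eta\sigma=4\Delta+\tau^2\ge0$.
But $\sum_r\eta(g_r)=\eta(f_0)=0$. So $\Delta=\tau=0$ for each $g_r$, and then
also $\rho=0$. This means that $p_r=q_r$ and $m_1(p_r)=0$, and $(*)$ finishes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
Put $\ell(f)=f(1)$ and $\mathcal E_1=\{f\in\mathcal E:\ell(f)=1\}$, and take $M$
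from Lemma \ref{lem:extreme}. By that lemma, $f_0/\ell(f_0)$ is not in the
convex hull of the compact set $\mathcal E_1\cap\ker M$. So there is a linear
functional $N$ with $N(f_0)<0$ and $N>0$ on $\mathcal E_1\cap\ker M$.

The functional $M$ has no zero on the compact set
$\{f\in\mathcal E_1:N(f)\le0\}$. After multiplying $M$ by a large constant, we
therefore have $\ell N+M^2>0$ on $\mathcal E_1$. At $f_0$ this quadratic form
is negative. For large $R$ the functionals
\[
A_0=R^2\ell+N,\qquad A_\pm=R^2\ell\pm2RM-N
\]
are positive on $\cK\setminus\{0\}$, and
\[
A_0^2-A_+A_-=4R^2(\ell N+M^2).
\]
Take $Tf=A_+(f)+A_0(f)(x+x^2)+A_-(f)x^3$ in case (i), and
$Tf=A_+(f)+2A_0(f)x+A_-(f)x^2$ in case (ii). For $0\ne f\in\cK$, the polynomial
$Tf$ is Hurwitz stable (resp., real-rooted) exactly when
$A_0(f)^2\ge A_+(f)A_-(f)$. The theorem follows.
\end{proof}

\section{The Hurwitz stability of recursive polynomials}

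In this section $P,Q\in\R[x]$, and
\begin{equation}\label{op}
T=PI+QD_x,\qquad G=xP+nQ.
\end{equation}
If $T\ne0$, its kernel has dimension at most one. Hence its rank on $\R_n[x]$
or $\C_n[x]$ is at least $n$. We shall compare the real problem with the
complex one, which is solved by the following theorem.

\begin{thm}[{\cite[Remark 7.1]{BB09b}}]\label{thm:BB}
A linear operator $T:\C_n[x]\to\C[x]$ preserves Hurwitz stability if
$T[(1+xy)^n]$ has no zero with $\Re x>0$ and $\Re y>0$. The converse holds if
$T$ has rank at least two.
\end{thm}

\subsection{Values of the logarithmic derivative}

Let $\mathbb D_k$ be the closed disc with diameter $[k,k+1]$, and define
\[
W_2=\UH\setminus(\mathbb D_0\cup\mathbb D_1),\qquad
W_3=\UH\setminus\mathbb D_1,\qquad W_n=\UH\quad(n\ge4).
\]

\begin{lem}\label{lem:value}
For $n\ge2$ and $\omega>0$, we have
$\{i\omega f'(i\omega)/f(i\omega):f\in\cH_n^\circ\}=W_n$.
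\end{lem}

\begin{proof}
By scaling, let $\omega=1$, and write $w_f=if'(i)/f(i)$. Then
$w_{fg}=w_f+w_g$. Also $\Im w_f=\sum_\zeta\Re\frac1{i-\zeta}>0$, the sum being
over the zeros of $f$. Note that $w_{x+b}=i/(i+b)$ tends to $0$ as
$b\to\infty$ and to $1$ as $b\to0$.

Let $n=2$, $f=x^2+bx+c$ and $w=s+it$ with $t>0$. The equation $w_f=w$ reads
$w(c-1+ib)=-2+ib$. It has no real solution $(b,c)$ if $|w|^2=s$. Otherwise its
only solution is
\[
b=\frac{2t}{|w|^2-s},\qquad c=\frac{|w|^2-3s+2}{|w|^2-s}.
\]
Both numbers are positive exactly when $w\notin\mathbb D_0\cup\mathbb D_1$.

Let $n=3$. For $f=\sum a_lx^l\in\cH_3^\circ$, a direct computation gives
\[
|f(i)|^2\,\Re\big[(w_f-1)\overline{(w_f-2)}\big]
=2a_0(a_0+a_2)+2a_3(a_1+a_3)>0,
\]
so $w_f\notin\mathbb D_1$. Conversely, let $w\in W_3$. As $\mathbb D_0$ and
$\mathbb D_2$ are disjoint, $w$ or $w-1$ lies in the open set $W_2$. Hence
$w-w_{x+b}\in W_2$ for large or for small $b>0$, and the case $n=2$ applies.

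Let $n\ge4$ and $w\in\UH$. For large $b$, the number $v=w-(n-4)w_{x+b}$ lies in
$\UH$. For large real $C$, both $v/2+C$ and $v/2-C$ lie in $W_2$. Multiplying
the two corresponding quadratics by $(x+b)^{n-4}$ gives $f$ with $w_f=w$.
\end{proof}

\begin{lem}\label{lem:nec}
Let $n\ge2$, and suppose that the operator \eqref{op} preserves Hurwitz
stability on $\R_n[x]$. If $\omega>0$ and $Q(i\omega)\ne0$, then
$-i\omega P(i\omega)/Q(i\omega)\notin W_n$.
\end{lem}

\begin{proof}
Put $z=i\omega$, and suppose that $w=-zP(z)/Q(z)$ lies in $W_n$. By Lemma
\ref{lem:value} there is $f\in\cH_n^\circ$ with $(Tf)(z)=0$. The numbers
\[
(T1)(z)=-wQ(z)/z,\qquad (Tx^2)(z)=z(2-w)Q(z)
\]
have the nonreal ratio $\omega^2(2/w-1)$. So $h\mapsto(Th)(z)$ is a bijection
from $U=\mathrm{span}_\R(1,x^2)$ to $\C$.

If $Tf=0$, choose a nonzero $h\in U$ with $(Th)(1)=0$. For small
$\varepsilon>0$ we have $f+\varepsilon h\in\cH_n$. Its image $\varepsilon Th$
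is nonzero and vanishes at $1$, a contradiction.

If $Tf\ne0$, argue as in Step 1 of the proof of Theorem \ref{thm:main}. For
$\zeta$ near $z$ there is $h_\zeta\in U$ with $T(f+h_\zeta)(\zeta)=0$, and
$h_\zeta\to0$ as $\zeta\to z$. Take $\zeta$ close to $z$ with $\Re\zeta>0$.
Then $f+h_\zeta\in\cH_n$ and $T(f+h_\zeta)\ne0$, again a contradiction.
\end{proof}

\subsection{First-order operators}

\begin{thm}\label{thm:first}
For the operator \eqref{op}, consider the following statements:
\begin{itemize}
\item[\rm(a)] $T$ preserves Hurwitz stability on $\R_n[x]$;
\item[\rm(b)] $T$ preserves Hurwitz stability on $\C_n[x]$;
\item[\rm(c)] $(1+x)P+nQ$ is Hurwitz stable, and
$\Re\big[P(i\omega)\overline{Q(i\omega)}\big]\ge0$ for all $\omega\in\R$.
\end{itemize}
Then {\rm(c)}$\Rightarrow${\rm(b)}$\Rightarrow${\rm(a)} for $n\ge1$, and
{\rm(b)}$\Rightarrow${\rm(c)} for $n\ge2$. For $n\ge4$ all three statements are
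equivalent.
\end{thm}

\begin{proof}
We may assume that $T\ne0$. We have
\[
T[(1+xy)^n]=(1+xy)^{n-1}(P+yG),\qquad P+G=(1+x)P+nQ,
\]
and $\Re(P\overline G)=n\Re(P\overline Q)$ on the imaginary axis. The
polynomial $P+yG$ has no zero with $\Re x,\Re y>0$ if and only if
\begin{equation}\label{PR}
P\text{ and }G\text{ have no common zero, and }\Re(P\overline G)\ge0,
\text{ in the half-plane }\Re x>0.
\end{equation}

Assume (c); we use the classical test for positive real functions. If $P+G=0$,
then $-|P|^2\ge0$ on the axis, so $P=G=0$ and $T=0$. Hence $P+G$ has no zero in
the open right half-plane. The rational function $(P-G)/(P+G)$ has modulus at
most $1$ on the axis, so it has no pole on the axis or at infinity. By the
maximum principle its modulus is at most $1$ in the right half-plane. This
gives \eqref{PR}, and (b) follows from Theorem \ref{thm:BB}. Clearly (b)
implies (a).

If (b) holds and $n\ge2$, then Theorem \ref{thm:BB} gives \eqref{PR}. Taking
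$y=1$ and passing to the axis, we get (c).

Finally, assume (a) and $n\ge4$. Then $T[(1+x)^n]=(1+x)^{n-1}(P+G)$ is Hurwitz
stable. Suppose that $\Re(P\overline Q)<0$ at some point $i\omega$. By
continuity and symmetry we may take $\omega>0$. Then
$-i\omega P(i\omega)/Q(i\omega)\in\UH=W_n$, contrary to Lemma \ref{lem:nec}.
\end{proof}

In degrees two and three the discs in $W_n$ leave room for further operators. A
common factor of $P$ and $Q$ must be Hurwitz stable and can be divided out, so
it suffices to treat coprime $P$ and $Q$.

\begin{prop}\label{prop:low}
Let $n\in\{2,3\}$, and let $P$ and $Q$ be coprime. The operator \eqref{op}
preserves Hurwitz stability on $\R_n[x]$ if and only if
\begin{itemize}
\item[\rm(1)] the nonzero coefficients of $P$ and $G$ all have one common sign,
\item[\rm(2)] $P+G$ is Hurwitz stable, and
\item[\rm(3)] $-i\omega P(i\omega)/Q(i\omega)\notin W_n$ whenever $\omega>0$
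and $Q(i\omega)\ne0$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that $T$ preserves Hurwitz stability. Then (2) and (3) follow as above.
The polynomials $T1=P$ and $Tx^n=x^{n-1}G$ are Hurwitz stable, so each has
coefficients of one sign. If these signs were opposite, Lemma \ref{lem:sign}
with $x_0=1$ would show that $T$ has rank one. This proves (1).

Conversely, assume (1)--(3), with nonnegative coefficients in (1). The identity
\[
x\,Tx^j=x^j\big[(1-j/n)\,xP+(j/n)\,G\big]
\]
shows that each $Tx^j$ with $0\le j\le n$ has nonnegative coefficients. So the
degree of $Tf$ and its order of vanishing at $0$ are the same for all
$f\in\cH_n^\circ$. By (3), Lemma \ref{lem:value} and coprimality, $Tf$ has no
other zero on the imaginary axis. Since $\cH_n^\circ$ is connected, the number
of zeros of $Tf$ in the open right half-plane is constant on $\cH_n^\circ$. By
(2) this number is $0$ at $f=(1+x)^n$. Taking limits gives the result on
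$\cH_n$.
\end{proof}

\begin{ex}[\textbf{The bound $n\ge4$ is sharp}]
Let $n=3$, $c>0$ and
\[
T=(3x^2+cx+c)I+(1-x^3)D_x .
\]
Then $G=cx^2+cx+3$, and $P+G$ is Hurwitz stable. Put $s=\omega^2$ and
$v=s+1/s\ge2$. At $x=i\omega$ we have $\Re(P\overline Q)=s(cv-3)$. So $T$
preserves Hurwitz stability on $\C_3[x]$ exactly when $c\ge3/2$.

Let $c<3/2$, so that $P$ and $Q$ are coprime. The point $-xP/Q$ lies in $\UH$
exactly when $v<3/c$. It lies in $\mathbb D_1$ exactly when
\[
\Re\big[(xP+Q)\overline{(xP+2Q)}\big]=s(s+1)(2v-2-3c+c^2)\le0 .
\]
Condition (3) is therefore $6/c\le2+3c-c^2$, that is, $(c-3)(c^2-2)\le0$. Thus
$T$ preserves Hurwitz stability on $\R_3[x]$ exactly when $c\ge\sqrt2$.
\end{ex}

\subsection{The seven-parameter recurrence}

We return to \eqref{rec}, and write $m$ for the degree of the polynomial to
which one step is applied. Put
\[
c_0=\gamma+m\psi,\quad c_1=\beta+\gamma+m\varphi,\quad
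c_2=\alpha+\beta+m\nu,\quad c_3=\alpha+m\mu .
\]

\begin{coro}\label{cor:seven}
For $m\ge4$, the operator
$(\alpha x^2+\beta x+\gamma)I+(\mu x^3+\nu x^2+\varphi x+\psi)D_x$
preserves Hurwitz stability on $\R_m[x]$ if and only if
\begin{itemize}
\item[\rm(1)] $c_0,c_1,c_2,c_3$ are all nonnegative or all nonpositive, and
$c_1c_2\ge c_0c_3$;
\item[\rm(2)] $\gamma\psi\ge0$, $\alpha\nu\ge\beta\mu$ and
$\beta\varphi-\alpha\psi-\gamma\nu\ge-2\sqrt{\gamma\psi(\alpha\nu-\beta\mu)}$.
\end{itemize}
These conditions are sufficient for every $m\ge1$. In particular, if
$T_{n_0}(x)$ in \eqref{rec} is Hurwitz stable and they hold at each later step,
then $T_n(x)$ is Hurwitz stable for all $n\ge n_0$.
\end{coro}

\begin{proof}
Here $(1+x)P+mQ=\sum_l c_lx^l$. With $s=\omega^2$,
\[
\Re\big[P(i\omega)\overline{Q(i\omega)}\big]
=(\alpha\nu-\beta\mu)s^2+(\beta\varphi-\alpha\psi-\gamma\nu)s+\gamma\psi ,
\]
and this is nonnegative for all $s\ge0$ exactly when (2) holds. Now apply
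Theorem \ref{thm:first}.
\end{proof}

\begin{rem}
The hypotheses of \cite[Theorem 2.15]{DZ21} give $\nu=\psi=0$,
$\beta,\gamma,\varphi\ge0$ and $\alpha\ge-m\mu\ge0$. Then (2) is immediate. So
is (1), because $c_1\ge c_0\ge0$ and $c_2\ge c_3\ge0$.
\end{rem}

\subsection{The symmetric recurrence}

The symmetric polynomials of \cite[Section 4.2]{DZ21} are generated by
\begin{equation}\label{symop}
(-m\mu x^2+\beta x+\beta+m\nu)I+(\mu x^3+\nu x^2-\nu x-\mu)D_x .
\end{equation}

\begin{coro}\label{cor:sym}
For $m\ge4$, the operator \eqref{symop} preserves Hurwitz stability on
$\R_m[x]$ if and only if $(\beta,\mu,\nu)$ or $(-\beta,-\mu,-\nu)$ satisfies
\[
\mu\le0,\qquad \beta+m\nu\ge0,\qquad \mu+\nu\le0,\qquad 2\beta+m(\mu+\nu)\ge0 .
\]
These conditions are sufficient for every $m\ge1$.
\end{coro}

\begin{proof}
Put $p=-m\mu$ and $q=\beta+m\nu$. Then $P=px^2+\beta x+q$ and
$G=qx^2+\beta x+p$. So $P+G=(p+q)(1+x^2)+2\beta x$, and at $x=i\omega$,
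\[
\Re(P\overline G)=pq(\omega^2-1)^2+\big(\beta^2-(p-q)^2\big)\omega^2 .
\]
Condition (c) of Theorem \ref{thm:first} thus says that $pq\ge0$,
$|\beta|\ge|p-q|$ and $\beta(p+q)\ge0$. Up to a common sign, this means
$p,q\ge0$ and $\beta\ge|p-q|$, which are the stated inequalities.
\end{proof}

The Hurwitz stability in \cite[Theorem 4.6]{DZ21} is the part $\nu\ge0$ of the
sufficiency statement.

\section{The Hurwitz stability of Hadamard products}

The Hadamard product of $g=\sum\gamma_lx^l$ and $f=\sum a_lx^l$ is
$g*f=\sum\gamma_la_lx^l$. Garloff and Wagner \cite{GW96} proved that $g*f$ is
Hurwitz stable if both factors are. Kudra \cite{Kud26} asked for all $g$ with
positive coefficients such that multiplication by $g$ preserves stability. His
Conjecture 1 is the equivalence of (b) and (c) below. He proved that (b)
implies (c), and he proved the converse for $n\le5$, in the form (d) when
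$n=4,5$.

\begin{thm}\label{thm:had}
Let $n\ge2$, and let $g=\sum_{l=0}^n\gamma_lx^l$ have positive coefficients.
The following are equivalent:
\begin{itemize}
\item[\rm(a)] $g*\cH_n\subseteq\cH_n$;
\item[\rm(b)] $g*\cH_m^\circ\subseteq\cH_m^\circ$ for all $m\le n$;
\item[\rm(c)] $g*[x^j(1+x)^e(1+x^2)^k]$ is Hurwitz stable whenever
$e\in\{0,1\}$ and $j+e+2k\le n$;
\item[\rm(d)] $g*[(1+x)(1+x^2)^{\lfloor(n-1)/2\rfloor}]$ and
$g*[x(1+x)(1+x^2)^{\lfloor(n-2)/2\rfloor}]$ are Hurwitz stable.
\end{itemize}
\end{thm}

\begin{proof}
The map $f\mapsto g*f$ is a linear automorphism of each $\R_m[x]$ with
$m\le n$, so it sends open sets to open sets. Thus (a) implies (b). The
converse follows by taking limits. Clearly (a) implies (c), and (c) implies (d).

Put $J_{j,k}(u)=\sum_{l=0}^k\binom kl\gamma_{j+2l}u^l$. Then
\begin{align*}
g*[x^j(x^2+a)^k]&=a^kx^jJ_{j,k}(x^2/a),\\
g*[x^j(x+b)(x^2+a)^k]&=a^kx^j\big[bJ_{j,k}(x^2/a)+xJ_{j+1,k}(x^2/a)\big].
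\end{align*}
The first is Hurwitz stable exactly when $J_{j,k}$ is real-rooted, and the
second exactly when $J_{j+1,k}\ll J_{j,k}$. Neither condition depends on $a$ or
$b$. Hence (c) implies (a), by Corollary \ref{cor:HS}.

Assume (d). For $k\ge1$ we have
\[
J_{j,k}'=kJ_{j+2,k-1},\qquad kJ_{j,k}-uJ_{j,k}'=kJ_{j,k-1}.
\]
The maps $p\mapsto p'$ and $p\mapsto kp-up'$ preserve $\UH$-stability on
$\C_k[u]$, by the Gauss--Lucas theorem applied to $p$ and to $u^kp(1/u)$. So by
Theorem \ref{thm:HB}(ii), the relation $J_{j+1,k}\ll J_{j,k}$ passes from
$(j,k)$ to $(j+2,k-1)$ and to $(j,k-1)$. Starting from the two pairs in (d), we
obtain it whenever $j+2k+1\le n$.

This proves (c), except that for $n=2m$ we must still show that $J_{0,m}$ is
real-rooted. Put $A=J_{1,m-1}$, so that $J_{2,m-1}\ll A\ll J_{0,m-1}$. By
Theorem \ref{thm:HB}, both terms on the right of
\[
\frac{J_{0,m}}{A}=\frac{J_{0,m-1}}{A}+\frac{uJ_{2,m-1}}{A}
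\]
are holomorphic with nonnegative imaginary part on $\UH$. Their sum is not
identically zero. By the open mapping theorem it has no zero in $\UH$, so
$J_{0,m}$ is real-rooted.
\end{proof}

\section{Peak polynomials on the dual set of Stirling permutations}

We close with an illustration of Corollary \ref{cor:HS}. Let $M_{n,r}$ and
$\widetilde M_{n,r}$ be the interior peak and left peak polynomials on the dual
set of $r$-Stirling permutations, as in \cite[Section 5.5]{DZ21}. For fixed $n$
and $r$, put
\[
L_tp=[t+(rn+1-t)u]\,p+ru(1-u)p' .
\]
The recurrences given there read
\[
\widetilde M_{n+1,r}=L_0\widetilde M_{n,r},\qquad M_{n+1,r}=L_1M_{n,r},\qquad
M_{0,r}=\widetilde M_{0,r}=1,
\]
and they make sense for all real $r>0$. Ding and Zhu conjectured that the
polynomial $T_{n,r}$ defined by
\[
(1+x)T_{n,r}(x)=\widetilde M_{n,r}(x^2)+xM_{n,r}(x^2)
\]
is Hurwitz stable for all integers $r\ge2$, and they proved the case $r=2$.

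\begin{prop}\label{prop:peak}
For real $r>0$, the polynomials $T_{n,r}(x)$ are Hurwitz stable for all $n$ if
and only if $r\ge1$.
\end{prop}

\begin{proof}
We have $(1+x)T_{2,r}=x(x^3+rx^2+rx+1)$, so $r\ge1$ is necessary.

Let $r\ge1$, and define $\Lambda$ on $\R_{2n+1}[x]$ by
\[
\Lambda[A(x^2)+xB(x^2)]=(L_0A)(x^2)+x(L_1B)(x^2).
\]
The formula $L_tu^l=(rl+t)u^l+(r(n-l)+1-t)u^{l+1}$ shows that $\Lambda$ maps
into $\R_{2n+2}[x]$. Also $\Lambda$ sends $(1+x)T_{n,r}$ to $(1+x)T_{n+1,r}$.
By induction, it is enough to show that $\Lambda$ preserves Hurwitz stability.

Let $p=u^j(u+a)^k$ with $a>0$. Using $L_0(up)=uL_rp$, we find
\begin{align*}
\Lambda[(x+b)p(x^2)]&=b(L_0p)(x^2)+x(L_1p)(x^2) &&(j+k\le n),\\
\Lambda[x(x+b)p(x^2)]&=x\big[b(L_1p)(x^2)+x(L_rp)(x^2)\big] &&(j+k\le n-1).
\end{align*}
In these ranges all the polynomials $L_tp$ that occur are nonzero and have
nonnegative coefficients. Moreover $L_sp=(1-u)p\,\phi_s$, where
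\[
\phi_s=s+rj+(rn+1)\frac{u}{1-u}+rk\frac{u}{u+a}
\]
has positive imaginary part on $\UH$. So $L_sp$ has no zero in $\UH$. For
$t\ge s$, the function $L_tp/L_sp=1+(t-s)/\phi_s$ has nonpositive imaginary
part there. By Theorem \ref{thm:HB}, both displayed images are Hurwitz stable.

The remaining test polynomials are $p(x^2)$ and $xp(x^2)$ with $j+k\le n$.
Their images are Hurwitz stable because $L_0p$ and $L_1p$ are real-rooted.
Corollary \ref{cor:HS} completes the proof.
\end{proof}

\end{document}
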